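# The Isoperimetric Inequality for Polyharmonic Green Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp pointwise inequality of Hardy–Rellich type for the Dirichlet polyharmonic operator of any order $2m>N$ on an arbitrary open set in $\mathbb R^N$. It implies that the ball is the unique region of given volume with the largest constant in the embedding $W_0^{m,2}\subset L^\infty$. It also yields a sharp inequality for non-overlapping regions and bounds on the trace of the Green operator.

## 1. Introduction

Among plane regions of given area, the inner conformal radius is largest at the centre of a disc [12]. The same is true of the harmonic radius in higher dimensions [3]. Talenti [14] showed that the ball also has the largest constant in the embedding $W_0^{1,p}\subset L^\infty$, $p>N$. These results rest on symmetrization, which does not preserve $W^{m,2}$ when $m\ge2$.

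For $m=2$ several substitutes have been found. Rayleigh's conjecture for the clamped plate was proved for $N=2,3$ in [10, 1], and recently for $N\ge4$ in [5, 13]. The uniformly loaded plate is treated in [2]. Closest to our subject, Bucur and Laugesen [4] prove that the ball maximizes the best constant in $\|f\|_\infty\le C\|\Delta f\|_q$, $q>N/2$. These arguments are specific to two derivatives. In this paper we solve the $L^\infty$ problem for any number of derivatives in $L^2$. To our knowledge it was open for all $m\ge3$ and $N\ge2$.

Throughout, $\Omega\subseteq\mathbb R^N$ is open and non-empty, and $m$ is an integer with $\nu:=2m-N>0$. We write $\omega_{N-1}$ for the area of $S^{N-1}$ and $\mathrm d\omega$ for the normalized surface measure, and we put
$$\gamma_m=2^{m-1}(m-1)!,\qquad \kappa=\frac1{\nu\,\gamma_m^2\,\omega_{N-1}}.$$

**Definition 1:** *Let $Q_m(f)=\langle(-\Delta)^mf,f\rangle$ on $C_c^\infty(\Omega)$, and let $H_{\Omega,m}$ be the self-adjoint operator associated with its closure. For $x\in\Omega$ put*
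$$G_\Omega(x)=\sup\{|f(x)|^2: f\in C_c^\infty(\Omega),\ Q_m(f)\le1\}.$$

When $H_{\Omega,m}$ is invertible, $G_\Omega$ is the diagonal of its Green function. For $m=2$ it is the deflection of a clamped plate at $x$ under a unit load placed there.

**Definition 2:** *For $0<b\le a<\infty$ let $h=2ab/(a+b)$ and*
$$M(a,b)=M(b,a)=\begin{cases}h&\text{if $N$ is odd,}\\[1mm] \left(\dfrac{b^\nu+\nu h^{\nu+1}/b}{\nu+1}\right)^{1/\nu}&\text{if $N$ is even.}\end{cases}$$
*Extend $M$ to infinite arguments by taking limits. For $x\in\Omega$ and $\omega\in S^{N-1}$ let $\ell_\omega(x)=\inf\{t>0:x+t\omega\notin\Omega\}$, and define the pseudodistance*
$$\rho(x)=\left[\int_{S^{N-1}}M(\ell_\omega(x),\ell_{-\omega}(x))^{-\nu}\,\mathrm d\omega\right]^{-1/\nu}.$$

Owen [11], extending work of Davies [6], bounds $H_{\Omega,m}$ below by a multiple of $a_m^{-2m}$, where $a_s^{-2s}$ is the mean of $\min(\ell_\omega,\ell_{-\omega})^{-2s}$. Our pseudodistance satisfies $a_{\nu/2}\le\rho\le3a_{\nu/2}$. In Theorem 8 we prove the pointwise inequality
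$$|f(x)|^2\le\kappa\,\rho(x)^{2m-N}Q_m(f).\tag{1}$$
If $\Omega$ has the volume of a ball of radius $R$, we deduce in Theorem 10 that
$$\|f\|_\infty^2\le\frac{R^{2m-N}}{4^{m-1}((m-1)!)^2\,(2m-N)\,\omega_{N-1}}\;Q_m(f)\tag{2}$$
for all $f\in W_0^{m,2}(\Omega)$. The constant is optimal for the ball and for no other region, and there is an explicit quadratic remainder.

Theorem 11 extends to these operators Lavrentiev's inequality [8] for the conformal radii of disjoint regions. In Section 5 we bound the trace of the Green operator and find the least possible first eigenvalue when the volume and the total mass are prescribed. We do not settle the corresponding problem with uniform density for $m\ge3$.

The idea of averaging a one-dimensional inequality over directions comes from [6, 11]. Those papers use all lines meeting $\Omega$, whereas we use only the lines through $x$. The geometric mean of $\ell_\omega$, which appears below, is familiar from Marcus's radial symmetrization [9] in the second order theory.

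## 2. Reduction to Lines Through a Point

Let $\mathcal E$ be the space of even functions in $C_c^\infty(\mathbb R)$. The operator $D=r^{-1}\,\mathrm d/\mathrm dr$ maps $\mathcal E$ to itself, and
$$D^m(r^2F)=r^2D^mF+2mD^{m-1}F.\tag{3}$$
Repeated integration by parts gives
$$\int_0^\infty r^{2m-1}D^mF\,\mathrm dr=(-1)^m\gamma_mF(0).\tag{4}$$

Every $\phi\in C_c^\infty(\mathbb R)$ can be written uniquely as $\phi(t)=\phi_0(t)+t\phi_1(t)$ with $\phi_0,\phi_1\in\mathcal E$. For $r>0$ and $n\ge1$ we put
$$T_m\phi(r)=\big(r^mD^m\phi_0(r),\ r^{m+1}D^m\phi_1(r)\big)\in\mathbb C^2,\qquad E_{m,n}(\phi)=\int_0^\infty|T_m\phi|^2r^{n-1}\,\mathrm dr.$$

**Lemma 3:** *If $F\in\mathcal E$ and $0<c\le\beta$ then*
$$\int_0^\infty|rF'+cF|^2r^{\beta-1}\,\mathrm dr\le\int_0^\infty|DF|^2r^{\beta+3}\,\mathrm dr.$$

**Proof:** Expand the square and integrate the cross term by parts. The left side minus the right side equals $c(c-\beta)\int_0^\infty|F|^2r^{\beta-1}\,\mathrm dr$. ∎

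**Lemma 4:** *Let $f\in C_c^\infty(\mathbb R^N)$ and $x\in\mathbb R^N$, and put $f_\omega(t)=f(x+t\omega)$. Then*
$$\omega_{N-1}\int_{S^{N-1}}E_{m,N}(f_\omega)\,\mathrm d\omega\le Q_m(f).\tag{5}$$
*Equality holds if $f$ is radial about $x$. It also holds if $N=1$, that is,*
$$2E_{m,1}(\phi)=\int_{\mathbb R}|\phi^{(m)}|^2\,\mathrm dt.\tag{6}$$

**Proof:** Let $\Delta_n=r^2D^2+nD$ be the radial Laplacian of $\mathbb R^n$. By (3), $D\Delta_n=\Delta_{n+2}D$. For $F,F_*\in\mathcal E$ we also have
$$\int_0^\infty(-\Delta_nF_*)\overline F\,r^{n-1}\,\mathrm dr=\int_0^\infty DF_*\,\overline{DF}\,r^{n+1}\,\mathrm dr.$$
By induction on $m$,
$$\int_0^\infty\big((-\Delta_n)^mF\big)\overline F\,r^{n-1}\,\mathrm dr=\int_0^\infty|D^mF|^2r^{2m+n-1}\,\mathrm dr=:I_n(F).\tag{7}$$
Apply Lemma 3 to $D^{m-1}F$ with $c=2m$ and $\beta=2m+n$. In view of (3), this gives
$$I_n(r^2F)\le I_{n+4}(F).\tag{8}$$

Let $\{Y_j\}$ be an orthonormal basis of $L^2(S^{N-1},\mathrm d\omega)$ consisting of real spherical harmonics, of degrees $k_j$. The coefficient $\int f_\omega(t)Y_j(\omega)\,\mathrm d\omega$ is smooth in $t$ and has the parity of $k_j$. It is $O(t^{k_j})$ at $0$, because $Y_j$ is orthogonal to polynomials of lower degree. It therefore equals $t^{k_j}F_j(t)$ for some $F_j\in\mathcal E$. The corresponding coefficient of $\Delta f$ is $t^{k_j}\Delta_{N+2k_j}F_j$. By Parseval's formula and (7),
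$$Q_m(f)=\omega_{N-1}\sum_jI_{N+2k_j}(F_j).$$

The even part of $f_\omega$ contains exactly the harmonics of even degree. Parseval's formula on the sphere, applied for each $r>0$, therefore gives
$$\int_{S^{N-1}}E_{m,N}(f_\omega)\,\mathrm d\omega=\sum_{k_j\text{ even}}I_N(r^{k_j}F_j)+\sum_{k_j\text{ odd}}I_{N+2}(r^{k_j-1}F_j).$$
By $\lfloor k_j/2\rfloor$ applications of (8), the $j$-th term is at most $I_{N+2k_j}(F_j)$. This proves (5). In the two cases of equality only degrees $k_j\le1$ occur, so (8) is not used. ∎

## 3. The Pointwise Inequality

We next bound $\phi(0)$ in terms of $E_{m,N}(\phi)$. The following lemma lowers the order and the dimension together, leaving $\nu$ unchanged.

**Lemma 5:** *Let $m\ge2$, $n\ge3$ and $\phi\in C_c^\infty(\mathbb R)$, and put $\psi=(2m-2)\phi-t\phi'$. Then $\operatorname{supp}\psi\subseteq\operatorname{supp}\phi$, and*
$$\gamma_{m-1}\psi(0)=\gamma_m\phi(0),\qquad E_{m-1,n-2}(\psi)\le E_{m,n}(\phi).$$

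**Proof:** Only the inequality needs proof. We have
$$\psi_0=(2m-2)\phi_0-r^2D\phi_0,\qquad\psi_1=(2m-3)\phi_1-r^2D\phi_1.$$
Put $F=D^{m-1}\phi_1$. By (3),
$$D^{m-1}\psi_0=-r^2D^m\phi_0,\qquad D^{m-1}\psi_1=-(rF'+F).$$
Hence
$$E_{m-1,n-2}(\psi)=\int_0^\infty|D^m\phi_0|^2r^{2m+n-1}\,\mathrm dr+\int_0^\infty|rF'+F|^2r^{2m+n-3}\,\mathrm dr.$$
By Lemma 3 with $c=1$ and $\beta=2m+n-2$, the last integral is at most $\int_0^\infty|D^m\phi_1|^2r^{2m+n+1}\,\mathrm dr$. ∎

In the next lemma $\phi$ is not required to vanish outside $(-b,a)$. This is what allows $\Omega$ to be arbitrary.

**Lemma 6:** *Let $0<a,b<\infty$, and let $\phi\in C_c^\infty(\mathbb R)$ vanish near $a$ and near $-b$. Then*
$$\nu\gamma_m^2|\phi(0)|^2\le M(a,b)^\nu E_{m,N}(\phi).\tag{9}$$

**Proof:** Since $E_{m,N}$ is invariant under $t\mapsto-t$, we may assume that $b\le a$. The mean $M$ depends only on $\nu$ and on the parity of $N$. By Lemma 5 it is therefore enough to treat $N=1$ and $N=2$.

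*The case $N=1$.* This is classical. By (6) we may replace $\phi$ by its restriction to $(-b,a)$. With $c=\frac12(a^{-1}-b^{-1})$, the map $t=s/(1+cs)$ takes $(-h,h)$ onto $(-b,a)$. Define $\psi\in C_c^\infty((-h,h))$ by
$$\psi(s)=(1+cs)^{2m-1}\phi(t).$$
Then $\psi(0)=\phi(0)$, and Bol's identity for linear fractional maps gives
$$\psi^{(2m)}(s)=(1+cs)^{-2m-1}\phi^{(2m)}(t).$$
Since $\mathrm dt=(1+cs)^{-2}\,\mathrm ds$, we obtain $\int\overline\psi\,\psi^{(2m)}\,\mathrm ds=\int\overline\phi\,\phi^{(2m)}\,\mathrm dt$, so that $E_{m,1}(\psi)=E_{m,1}(\phi)$. Applying the Cauchy–Schwarz inequality to (4) with $F=\psi_0$, we find
$$\gamma_m^2|\phi(0)|^2\le\frac{h^{2m-1}}{2m-1}E_{m,1}(\phi).\tag{10}$$

*The case $N=2$.* Here $\nu=2m-2$. Let $\mathcal S$ be the space of all $\phi$ satisfying the hypothesis. By (10) and the Riesz representation theorem in the closure of $T_m\mathcal S$, there exists $\Psi\in L^2((0,\infty);\mathbb C^2)$ such that
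$$(-1)^m\gamma_m\phi(0)=\langle T_m\phi,\Psi\rangle\quad(\phi\in\mathcal S),\qquad\|\Psi\|_2^2\le\frac{h^{\nu+1}}{\nu+1}.\tag{11}$$

We claim that $\Psi(r)=(r^{m-1},0)$ for almost every $r\in(0,b)$. The operator $D$ is a bijection of the even functions in $C_c^\infty((-b,b))$, with inverse $F\mapsto-\int_{|r|}^\infty sF(s)\,\mathrm ds$. Every $\Phi\in C_c^\infty((0,b);\mathbb C^2)$ is therefore of the form $T_m\phi$ with $\phi\in C_c^\infty((-b,b))\subseteq\mathcal S$. Comparing (4) with (11), we see that $\Psi-(r^{m-1},0)$ is orthogonal to every such $\Phi$. This proves the claim.

Using $r^{-1}\le b^{-1}$ on $(b,\infty)$, we obtain
$$\int_0^\infty|\Psi|^2\,\frac{\mathrm dr}r\le\frac{b^\nu}\nu+\frac1b\cdot\frac{h^{\nu+1}-b^{\nu+1}}{\nu+1}=\frac{M(a,b)^\nu}\nu.$$
Inequality (9) now follows from (11) by the Cauchy–Schwarz inequality with weight $r$. ∎

**Lemma 7:** *If $0<b\le a$ then $b\le M(a,b)\le\min\{3b,\sqrt{ab}\}$.*

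**Proof:** We have $b\le h\le\min\{2b,\sqrt{ab}\}$, which settles the case of odd $N$. Let $N$ be even, so that $\nu\ge2$, and take $b=1$ by homogeneity. Then $1\le M^\nu\le2^{\nu+1}\le3^\nu$. Moreover $M=1$ at $a=1$, and $\mathrm dh/\mathrm da=h^2/(2a^2)$, so
$$\frac{\mathrm d}{\mathrm da}M^\nu=\frac{\nu h^{\nu+2}}{2a^2}\le\frac\nu2a^{\nu/2-1}=\frac{\mathrm d}{\mathrm da}a^{\nu/2}.\qquad∎$$

**Theorem 8:** *Let $\Omega\subseteq\mathbb R^N$ be open and let $\nu=2m-N>0$. Then for every $x\in\Omega$,*
$$G_\Omega(x)\le\kappa\,\rho(x)^\nu\le\kappa\exp\left[\nu\int_{S^{N-1}}\log\ell_\omega(x)\,\mathrm d\omega\right].\tag{12}$$

**Proof:** Let $f\in C_c^\infty(\Omega)$. The function $f_\omega$ vanishes near $\ell_\omega(x)$ and near $-\ell_{-\omega}(x)$ whenever these are finite, and it vanishes for large $|t|$ in any case. Lemma 6, with a passage to the limit for infinite distances, gives
$$\nu\gamma_m^2|f(x)|^2M(\ell_\omega,\ell_{-\omega})^{-\nu}\le E_{m,N}(f_\omega).$$
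Integrating over $\omega$ and using Lemma 4, we obtain (1), which is the first inequality in (12). By Jensen's inequality and Lemma 7,
$$\log\rho(x)\le\int\log M(\ell_\omega,\ell_{-\omega})\,\mathrm d\omega\le\int\tfrac12(\log\ell_\omega+\log\ell_{-\omega})\,\mathrm d\omega.$$
This is the second inequality. ∎

**Note 9:** Both inequalities in (12) are equalities at the centre of a ball $B=B(0,R)$. To see this, take $\eta\in C_c^\infty((0,R))$ with $0\le\eta\le1$ and put
$$f_\eta(y)=\gamma_m^{-1}\int_{|y|}^\infty(s^2-|y|^2)^{m-1}\eta(s)s^{1-N}\,\mathrm ds.$$
Then $f_\eta\in C_c^\infty(B)$, and its radial profile $F$ satisfies $D^mF=(-1)^m\eta r^{-N}$. By the equality case of Lemma 4,
$$f_\eta(0)=\gamma_m^{-1}\int_0^R\eta\,r^{\nu-1}\,\mathrm dr,\qquad Q_m(f_\eta)=\omega_{N-1}\int_0^R\eta^2r^{\nu-1}\,\mathrm dr.$$
Letting $\eta$ increase to $1$, we find that $G_B(0)=\kappa R^\nu$. The functions $f_\eta$ converge in $W_0^{m,2}(B)$ to a maximizer $U$ which is strictly positive in $B$. It is a multiple of Boggio's Green function [7] with pole at $0$. ∎

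## 4. Isoperimetric Consequences

**Theorem 10:** *Let $\nu=2m-N>0$, and let $\Omega$ have the same volume as a ball of radius $R$. For $x\in\Omega$ put $\delta(x)=|B(x,R)\setminus\Omega|/|\Omega|$. Then*
$$G_\Omega(x)\le\kappa R^\nu\exp\left[-\frac\nu{2N}\,\delta(x)^2\right].\tag{13}$$
*In particular (2) holds. Moreover $G_\Omega(x)=\kappa R^\nu$ if and only if $\Omega=B(x,R)$, and $\sup_xG_\Omega(x)<\kappa R^\nu$ unless $\Omega$ is a ball.*

**Proof:** Put $v(\omega)=(\ell_\omega(x)/R)^N$. The set $\{x+t\omega:0\le t<\ell_\omega(x)\}$ is contained in $\Omega$, so
$$\int v\,\mathrm d\omega\le1,\qquad\int(1-v)_+\,\mathrm d\omega\ge\delta(x).$$
Since $\log v\le v-1-\frac12(1-v)_+^2$, it follows that $\int\log v\,\mathrm d\omega\le-\frac12\delta(x)^2$. Theorem 8 now gives (13), and (2) follows by density.

Suppose that $\sup_xG_\Omega(x)=\kappa R^\nu$, and let $(x_k)$ be a maximizing sequence. By (13), $\delta(x_k)\to0$, so the indicator functions of the balls $B(x_k,R)$ converge in $L^1$ to that of $\Omega$. Hence $x_k$ converges to a point $x_0$, and $\Omega$ differs from $B=B(x_0,R)$ by a null set. As $\Omega$ is open, $\Omega\subseteq B$.

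Give $W_0^{m,2}(B)$ the norm $Q_m^{1/2}$. Its unit ball is equicontinuous by the Sobolev embedding theorem. Evaluation at $x_0$ therefore has the same norm, $(\kappa R^\nu)^{1/2}$, on the closed subspace $W_0^{m,2}(\Omega)$ as on the whole space. The vector representing this functional must then lie in the subspace, and so vanishes outside $\Omega$. By Note 9 it is a non-zero multiple of $U(\cdot-x_0)$, which has no zeros in $B$. Hence $\Omega=B$. Finally, in a ball $\delta$ vanishes only at the centre, where Note 9 gives equality. ∎

The exponent $2$ in (13) cannot be lowered. Indeed, Boggio's formula gives $G_B(x)=\kappa(1-|x|^2)^\nu$ in the unit ball, where $\delta(x)$ is comparable to $|x|$.

Theorem 8 is stronger than Theorem 10, because it involves the geometric mean of $\ell_\omega$. We illustrate this with a result which holds for regions of any volume.

**Theorem 11:** *Let $\Omega_1$ and $\Omega_2$ be disjoint open sets, and let $x\in\Omega_1$ and $y\in\Omega_2$. Then*
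$$G_{\Omega_1}(x)\,G_{\Omega_2}(y)\le\kappa^2|x-y|^{2\nu}.$$
*Equality holds for the two half-spaces bounded by the perpendicular bisector of $[x,y]$.*

**Proof:** By scaling we may assume that $|x-y|=1$. Let $J$ be the inversion in the unit sphere about $y$, so that $Jx=x$. For $f\in C_c^\infty(\mathbb R^N\setminus\{y\})$, the Kelvin transform $f^*(z)=|z-y|^\nu f(Jz)$ satisfies
$$(-\Delta)^mf^*(z)=|z-y|^{-2m-N}\big((-\Delta)^mf\big)(Jz);$$
see [7]. The Jacobian of $J$ has modulus $|z-y|^{-2N}$, so $Q_m(f^*)=Q_m(f)$. Hence $G_{J\Omega_1}(x)=G_{\Omega_1}(x)$.

Put
$$\mathrm d\sigma=\frac{\mathrm dz}{\omega_{N-1}|z-x|^N|z-y|^N},\qquad A_\varepsilon=\left\{z:\varepsilon<\frac{|z-x|}{|z-y|}<\frac1\varepsilon\right\}.$$
Since $|Jz-x|=|z-x|/|z-y|$, the map $J$ carries $\sigma$ to $\omega_{N-1}^{-1}|z-x|^{-N}\,\mathrm dz$. Up to a point, it carries $A_\varepsilon$ to the annulus $\varepsilon<|z-x|<1/\varepsilon$. Thus $\sigma(A_\varepsilon)=-2\log\varepsilon$.

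The set $J\Omega_1$ is a bounded neighbourhood of $x$. For small $\varepsilon$, Theorem 8 for this set and integration in polar coordinates give
$$\nu^{-1}\log\big(G_{\Omega_1}(x)/\kappa\big)\le\log\varepsilon+\sigma(\Omega_1\cap A_\varepsilon).$$
Both $\sigma$ and $A_\varepsilon$ are symmetric in $x$ and $y$, so the same inequality holds for $\Omega_2$ and $y$. Since the regions are disjoint, the two right sides have sum at most $0$.

If $\Omega_1$ is the half-space in the statement then $J\Omega_1=B(x,1)$, and Note 9 gives equality. ∎

## 5. Bounds on the Trace of the Green Operator

Let $\mu$ be a non-zero positive Radon measure on $\Omega$. The Dirichlet eigenvalues $\lambda_k(\mu)\in[0,\infty]$ of the equation $(-\Delta)^mf=\lambda f\mu$ are defined by the Rayleigh–Ritz formula
$$\frac1{\lambda_k(\mu)}=\sup_L\ \min_{0\ne f\in L}\frac{\int|f|^2\,\mathrm d\mu}{Q_m(f)},$$
where $L$ ranges over the $k$-dimensional subspaces of $C_c^\infty(\Omega)$.

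**Theorem 12:** *Let $\Omega$ be any open set and let $\nu=2m-N>0$. Then*
$$\sum_{k=1}^\infty\frac1{\lambda_k(\mu)}\le\int_\Omega G_\Omega\,\mathrm d\mu\le\kappa\int_\Omega\rho^\nu\,\mathrm d\mu.$$
*In particular, if $\rho^\nu$ is integrable then $H_{\Omega,m}$ is invertible and*
$$\operatorname{tr}[H_{\Omega,m}^{-1}]\le\kappa\int_\Omega\rho(x)^{2m-N}\,\mathrm dx.$$

**Proof:** We may assume that $\int G_\Omega\,\mathrm d\mu<\infty$. Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ in the norm $Q_m^{1/2}$. The identity map extends to a bounded operator $S:\mathcal H\to L^2(\mu)$. Choose an orthonormal basis $\{f_j\}$ of $\mathcal H$ lying in $C_c^\infty(\Omega)$. Applying Definition 1 to finite linear combinations of the $f_j$, we see that
$$\sum_j|f_j(x)|^2\le G_\Omega(x).$$
Hence $\operatorname{tr}[S^*S]\le\int G_\Omega\,\mathrm d\mu$. The non-zero numbers $1/\lambda_k(\mu)$ are the non-zero eigenvalues of $S^*S$, which proves the first inequality. The second is Theorem 8. For the last statement, take $\mu$ to be Lebesgue measure. ∎

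We conclude with the Faber–Krahn inequality in which both the region and the distribution of mass are free.

**Corollary 13:** *Let $2m>N$, let $\Omega$ have the same volume as a ball of radius $R$, and let $\mu$ be finite. Then*
$$\frac1{\lambda_1(\mu)}\le\sum_{k=1}^\infty\frac1{\lambda_k(\mu)}\le\kappa R^{2m-N}\mu(\Omega).$$
*The extreme terms are equal if and only if $\Omega$ is a ball and $\mu$ is a point mass at its centre.*

**Proof:** The inequality follows from Theorems 10 and 12. Equality forces $G_\Omega=\kappa R^\nu$ almost everywhere with respect to $\mu$, and Theorem 10 then identifies $\Omega$ and $\mu$. The converse follows from Note 9. ∎
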